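\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mean}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Optimal regularity in the Stefan problem]{On the optimal Sobolev regularity of the temperature in the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spatial Sobolev regularity of bounded weak solutions to the two-phase Stefan problem. For $1<q<\infty$ the temperature has $\min\{1+\frac1q,\frac4q\}$ derivatives in $L^q$ in the sense of Nikolskij, up to a logarithm at $q=3$. In two or more dimensions this order is optimal for every $q$. Moreover, the heat flux lies in weak $L^4$, and the temperature is H\"older continuous in the mean at every point outside a set of parabolic dimension at most $n-2$.

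For $q\ge2$ the estimates rest on convexity alone. They also hold for several phases, for systems and for periodic Hele-Shaw flows.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many spatial derivatives the temperature of a weak solution to the two-phase Stefan problem has in $L^q$. In two or more dimensions the answer is
\begin{equation}\label{eq:sq}
 s(q):=\min\Big\{1+\frac1q,\ \frac4q\Big\},\qquad 1<q<\infty .
\end{equation}
Nothing is assumed about the free boundary, and mushy regions are allowed.

Weak solutions have been available since the work of Kamenomostskaja~\cite{Kam61} and Friedman~\cite{Fri68}. Their continuity is by now well understood. For the porous medium equation, optimal estimates in Sobolev spaces were found by Gess~\cite{Ges21} and by Gess, Sauer and Tadmor~\cite{GST20}, after earlier results in~\cite{Ebm05,TT07}. To our knowledge the corresponding question for the Stefan problem has remained open for every $q>1$.

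\subsection{The two-phase Stefan problem}
Let $\Omega\subset\R^n$ be open and $Q_T:=(0,T)\times\Omega$. The enthalpy $u$ and the temperature $\theta$ satisfy
\begin{equation}\label{eq:stefan}
 u_t-\Delta\theta=f,\qquad \theta=k_+(u-1)_+-k_-u_-\qquad\text{in }Q_T .
\end{equation}
Here $k_\pm>0$, $a_\pm:=\max\{\pm a,0\}$, and the source $f$ is bounded.

The energy estimates give $\nabla\theta,\theta_t\in L^2_\loc$, and $\Delta\theta$ is known to be a measure; see~\cite{Vis96} for the classical theory. The temperature is continuous~\cite{CF79,CE83,DiB82}, with moduli computed in~\cite{BKU14,GLU24}. It is Lipschitz continuous if the free boundary is assumed to be a Lipschitz graph~\cite{ACS96}. Without such an assumption it need not be H\"older continuous, as melting balls show~\cite{HV97,HR19}. Interpolation between these general facts gives $2/q$ derivatives in $L^q$, and we know of no better result.

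Our first result is that $\nabla\theta$ lies locally in weak $L^4$, in every dimension (Theorem~\ref{thm:flux}). Our second and main result is the estimate
\[
 \int_K\abs{\theta(t,x+y)-2\theta(t,x)+\theta(t,x-y)}^q\,dx\,dt\le C\abs{y}^{\min\{q+1,\,4\}}
\]
for compact $K\subset Q_T$ and $q\ne3$, with an additional logarithm for $q=3$ (Theorem~\ref{thm:main}). Compared with $2/q$, this gains half a derivative for $q=2$ and doubles the order for $q\ge3$.

Each branch of \eqref{eq:sq} belongs to a singularity that does occur (Theorem~\ref{thm:sharp}). The order $1+1/q$ is that of a moving front, across which $\nabla\theta$ jumps. The order $4/q$ is that of a thin cylinder of ice at the moment it disappears.

As a consequence, the temperature is H\"older continuous in the mean at every point outside a set of parabolic dimension at most $n-2$ (Corollary~\ref{cor:dim}). For one phase, Figalli, Ros-Oton and Serra~\cite{FRS24} describe the singular points in much greater detail. Their work uses the reduction to an obstacle problem, which is not available for two phases.

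\subsection{General systems}
For $q\ge2$ the special form of \eqref{eq:stefan} plays no role. We treat
\begin{equation}\label{eq:gen}
 u_t-\Delta\theta=f,\qquad \theta\in\partial\Phi(u)\qquad\text{in }Q_T,
\end{equation}
where $u$ and $\theta$ take values in $\R^N$ and $\Phi$ is convex. The local estimates require only that $\nabla\Phi$ is Lipschitz continuous. This includes any number of phase changes. It also includes bounded solutions of the porous medium system $\theta=\abs u^{m-1}u$, $m\ge1$. For porous medium equations and systems with general coefficients, a small gain of integrability of the gradient was proved in~\cite{GS19,BDKS19}.

\subsection{Hele-Shaw flows}
In the space periodic case $\Phi$ may be any convex function, and the constants do not depend on it. The choice $\Phi=0$ on $(-\infty,1]$ and $\Phi=\infty$ elsewhere gives the Hele-Shaw problem with pressure $\theta$ and a source of either sign. For a related model of tumor growth, David and Perthame~\cite{DP21} proved that the pressure gradient lies in $L^4$, and they observed that focusing solutions make this exponent optimal. Their argument uses a one-sided bound of Aronson--B\'enilan type for a nonnegative pressure. We use no such bound.

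\smallskip
We now describe the method. It starts from an idea of Frehse and Schwarzacher~\cite{FS15}, who adapted a device from plasticity~\cite{FSN12} to systems of $p$-Laplace type. They compare $u_t$ with its forward mean over a time interval of length $h$. Convexity turns the elliptic term into a difference of energies, which cancels on integration in time. What remains is a bound of order $\sqrt h$ for the distance between $u_t$ and its mean. Difference quotients that are slanted in space-time then give regularity in space. Related estimates in time for abstract evolution inequalities go back to Savar\'e~\cite{Sav96}.

For $f=0$, equation \eqref{eq:gen} is the gradient flow of $\int\Phi(u)$ in $H^{-1}$, and its speed is $\norm{\nabla\theta}_{L^2}$. We therefore apply the idea to
\[
 \theta^h(t,x):=\frac1h\int_0^h\theta(t+s,x)\,ds ,
\]
and we localize it in space. The new point is that the mean is itself regular, because its Laplacian is a difference quotient of the bounded enthalpy. Locally we obtain
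\[
 \norm{\nabla(\theta-\theta^h)}_{L^2}\le C\sqrt h,\qquad \norm{\Delta\theta^h}_{L^\infty}\le\frac Ch .
\]
As in Marcinkiewicz interpolation, we then choose $h$ separately for each spatial frequency and each level. This gives $4/3$ derivatives in weak $L^3$, which is the corner of \eqref{eq:sq}. The slanted quotients give the point $s(2)=3/2$.

\section{Assumptions and main results}

\begin{assumption}\label{ass}
The function $\Phi:\R^N\to[0,\infty]$ is convex and lower semicontinuous with $\Phi(0)=0$. One of the following holds.
\begin{enumerate}
\item[(A)] $\Omega\subset\R^n$ is open, $\Phi$ is finite and differentiable, $\nabla\Phi$ has Lipschitz constant $L$, and $\norm f_{L^\infty(Q_T)}\le M$.
\item[(B)] $\Omega$ is the torus $\T^n$, and $\norm f_{W^{1,\infty}(Q_T)}\le M$.
\end{enumerate}
\end{assumption}

The Stefan problem \eqref{eq:stefan} falls under (A), with $\Phi(u)=\frac{k_+}2(u-1)_+^2+\frac{k_-}2u_-^2$.

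A \emph{bounded weak solution} is a pair $(u,\theta)$ with $\abs u,\abs\theta\le M$ and $\nabla\theta\in L^2_\loc(Q_T)$, such that $\theta\in\partial\Phi(u)$ almost everywhere and $u_t-\Delta\theta=f$ in the sense of distributions. No initial condition is imposed, and in case (A) no boundary condition. The constants below depend only on $n$, $N$, $M$, $q$, the sets involved and, in case (A), on $L$. For \eqref{eq:stefan} they may also depend on $k_\pm$.

The first theorem concerns the integrability of the flux.

\begin{theorem}\label{thm:flux}
Let Assumption~\ref{ass} hold, let $(u,\theta)$ be a bounded weak solution of \eqref{eq:gen}, and let $K\subset Q_T$ be compact. Then
\[
 \abs{\{z\in K:\abs{\nabla\theta(z)}>\lambda\}}\le C\lambda^{-4}\qquad\text{for all }\lambda>0 .
\]
\end{theorem}

The second theorem concerns fractional derivatives in space. We write
\[
 \delta_y\theta(t,x):=\theta(t,x+y)-2\theta(t,x)+\theta(t,x-y).
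\]

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:flux}, let $2\le q<\infty$. Then for all small $y\in\R^n$
\[
 \norm{\delta_y\theta}_{L^q(K)}\le
 \begin{cases}
  C\abs y^{s(q)}&\text{if }q\ne3,\\[2pt]
  C\abs y^{4/3}\,\big|\log\abs y\big|^{1/3}&\text{if }q=3.
 \end{cases}
\]
In particular, $\theta\in L^q_\loc(0,T;W^{s,q}_\loc(\Omega))$ for every $s<s(q)$. For the Stefan problem \eqref{eq:stefan} the same holds for $1<q<2$.
\end{theorem}

For $z=(t,x)$ let $Q_r(z):=(t-r^2,t+r^2)\times B_r(x)$, and let $\mean{g}_{z,r}$ be the mean of $g$ over $Q_r(z)$. Put
\[
 \Sigma_\alpha:=\Big\{z\in Q_T:\ \limsup_{r\to0}r^{-\alpha}\big\langle\abs{\theta-\mean\theta_{z,r}}\big\rangle_{z,r}=\infty\Big\}.
\]
We denote by $\dim_P$ the Hausdorff dimension with respect to these cylinders, so that $\dim_PQ_T=n+2$.

\begin{corollary}\label{cor:dim}
Under the hypotheses of Theorem~\ref{thm:flux}, in case {\rm(A)} and for $n\ge2$, we have $\dim_P\Sigma_\alpha\le n-2+3\alpha$ for $0<\alpha<1$. In particular, $\dim_P\bigcap_{\alpha>0}\Sigma_\alpha\le n-2$.
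\end{corollary}

The last theorem shows that the order $s(q)$, the exponent $4$ and the dimension $n-2$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$. For $1<q<\infty$ there is a bounded weak solution of \eqref{eq:stefan} with $f=0$ such that $\theta\notin L^q_\loc(0,T;W^{s,q}_\loc(\Omega))$ for every $s>s(q)$. There is also such a solution with $\nabla\theta\notin L^q_\loc(Q_T)$ for every $q>4$, for which $\bigcap_{\alpha>0}\Sigma_\alpha$ is nonempty and has dimension $n-2$.
\end{theorem}

\begin{remark}
Two borderline questions are not decided here. We do not know whether the logarithm at $q=3$ is needed, or whether weak $L^4$ can be replaced by $L^4$.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
Let $X:=\R^n$ in case (A) and $X:=\T^n$ in case (B). A \emph{cut-off function} is a smooth $\psi\ge0$ with compact support in $Q_T$. In case (B) we require that it depends on $t$ only. Products with $\psi$ are extended by zero. Integrals without a domain, and the norms $\norm\cdot_q$, are taken over $\R\times X$. Constants may depend on $\psi$.

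We write
\[
 g_{s,y}(t,x):=g(t+s,x+y),\qquad \tau_yg:=g_{0,y}-g,\qquad g^h:=\frac1h\int_0^hg_{s,0}\,ds .
\]
Shifts are called \emph{small} if they have length at most $1/2$ and all shifted supports stay in a fixed compact subset of $Q_T$.

Let $\xi\in L^2(0,T;H^1(\Omega))$ have compact support in $Q_T$. Testing \eqref{eq:gen} with $\int_0^h\xi_{-s,0}\,ds$ gives, for small $h$ of either sign,
\begin{equation}\label{eq:steklov}
 \int\xi\cdot(u_{h,0}-u)=h\int\big(f^h\cdot\xi-\nabla\theta^h\cdot\nabla\xi\big).
\end{equation}

We use a Littlewood--Paley decomposition $\sum_{j\ge0}P_j=\mathrm{Id}$ in the variable $x$ only. For $j\ge1$, the operator $P_j$ is the convolution with $2^{jn}k(2^jx)$, where $k$ is a Schwartz function whose Fourier transform is supported in an annulus. For $j\ge1$ and $1\le q\le\infty$ we have the standard bounds (see~\cite{Tri92})
\begin{equation}\label{eq:bern}
 \norm{P_jg}_q\le C2^{-j}\norm{P_j\nabla g}_q\le C2^{-j}\norm{\nabla g}_q,\qquad
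 \norm{P_jg}_q\le C4^{-j}\norm{\Delta g}_q .
\end{equation}
For $q=1$ the last bound also holds if $\Delta g$ is a finite measure. For $j\ge0$,
\begin{equation}\label{eq:diff}
\begin{aligned}
 \norm{\delta_yP_jg}_q&\le C\min\{1,4^j\abs y^2\}\norm{P_jg}_q,\\
 \norm{\tau_y\nabla P_jg}_q&\le C2^j\min\{1,2^j\abs y\}\norm{P_jg}_q .
\end{aligned}
\end{equation}

\subsection{Preliminary estimates}
From now on Assumption~\ref{ass} holds and $(u,\theta)$ is a bounded weak solution. The following chain rule is well known, compare~\cite{AL83}. A proof is included in the appendix.

\begin{lemma}\label{lem:chain}
Let $G:\R^N\to[0,\infty]$ be convex with $G(0)=0$. Let $\xi$ be bounded, with $\nabla\xi\in L^2_\loc(Q_T)$ and $\xi\in\partial G(u)$ almost everywhere. Then for $0\le\phi\in C_c^\infty(Q_T)$
\[
 -\int G(u)\,\phi_t+\int\nabla\theta\cdot\nabla(\phi\xi)=\int\phi\,f\cdot\xi .
\]
\end{lemma}

Take $G=\Phi$, $\xi=\theta$ and $\phi=\psi^2$. Since $0\le\Phi(u)\le\theta\cdot u\le M^2$, Young's inequality gives
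\begin{equation}\label{eq:energy}
 \int_K\abs{\nabla\theta}^2\le C\qquad\text{for every compact }K\subset Q_T .
\end{equation}

For a cut-off function $\psi$ and small shifts we define
\begin{align*}
 \cB(s,y)&:=\int\psi^2\big(\Phi(u_{s,y})-\Phi(u)-\theta\cdot(u_{s,y}-u)\big),\\
 \cD(s,y)&:=\int\psi^2\abs{\nabla\theta_{s,y}-\nabla\theta}^2 .
\end{align*}
By convexity $\cB\ge0$. In case (A) we also have the standard inequality
\[
 \abs{\nabla\Phi(b)-\nabla\Phi(a)}^2\le2L\big(\Phi(b)-\Phi(a)-\nabla\Phi(a)\cdot(b-a)\big),
\]
and therefore
\begin{equation}\label{eq:coco}
 \norm{\psi(\theta_{s,y}-\theta)}_2^2\le2L\,\cB(s,y).
\end{equation}

The next lemma is our form of the argument of~\cite{FS15}. The case $y=0$ corresponds to their quotient in time, and the case $y\neq0$ to their slanted quotient.

\begin{lemma}\label{lem:key}
For small $h>0$ and small $y$,
\[
 \cB(h,y)+\int_0^h\cD(s,y)\,ds\le C\big(\cB(0,y)+h^2+\abs y^2\big).
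\]
\end{lemma}

\begin{proof}
We move the shift onto $\psi^2$ and apply Lemma~\ref{lem:chain} to the shifted solution. This gives
\begin{align*}
 \int\psi^2\big(\Phi(u_{h,y})-\Phi(u_{0,y})\big)
 &=-\int_0^h\!\!\int(\psi^2)_t\,\Phi(u_{s,y})\,ds\\
 &=\int_0^h\!\!\int\big(\psi^2f_{s,y}\cdot\theta_{s,y}-\nabla\theta_{s,y}\cdot\nabla(\psi^2\theta_{s,y})\big)\,ds .
\end{align*}
By \eqref{eq:steklov} for the solution shifted by $y$, with $\xi=\psi^2\theta$,
\[
 \int\psi^2\theta\cdot(u_{h,y}-u_{0,y})
 =\int_0^h\!\!\int\big(\psi^2f_{s,y}\cdot\theta-\nabla\theta_{s,y}\cdot\nabla(\psi^2\theta)\big)\,ds .
\]
We subtract the two identities. With $\Theta:=\theta_{s,y}-\theta$ we have
\[
 2\nabla\theta_{s,y}\cdot\nabla\Theta=\abs{\nabla\Theta}^2+\abs{\nabla\theta_{s,y}}^2-\abs{\nabla\theta}^2 .
\]
Hence
\begin{equation}\label{eq:id}
 \cB(h,y)+\frac12\int_0^h\cD(s,y)\,ds=\cB(0,y)+\int_0^h\big((I)+(II)\big)\,ds,
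\end{equation}
where
\begin{align*}
 (I)&:=\frac12\int\psi^2\big(\abs{\nabla\theta}^2-\abs{\nabla\theta_{s,y}}^2\big),\\
 (II)&:=\int\psi\,\Theta\cdot\big(\psi f_{s,y}-2\nabla\theta_{s,y}\nabla\psi\big).
\end{align*}

In $(I)$ the two energies cancel up to the variation of the cut-off function. By \eqref{eq:energy},
\[
 (I)=\frac12\int\big(\psi^2-(\psi^2)_{-s,-y}\big)\abs{\nabla\theta}^2\le C(s+\abs y).
\]
In case (A), \eqref{eq:energy} and \eqref{eq:coco} give $(II)\le C\cB(s,y)^{1/2}$. In case (B) we have $\nabla\psi=0$, and $f$ is Lipschitz continuous, so that
\[
 (II)=\int\big((\psi^2)_{-s,-y}\,f-\psi^2f_{s,y}\big)\cdot\theta\le C(s+\abs y).
\]

Let $b:=\sup_{0\le s\le h}\cB(s,y)$, which is finite. In both cases \eqref{eq:id}, applied with all upper limits in $(0,h]$, yields
\[
 b+\frac12\int_0^h\cD(s,y)\,ds\le2\cB(0,y)+Ch\big(h+\abs y+\sqrt b\,\big).
\]
Young's inequality completes the proof.
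\end{proof}

\section{Estimates in time direction}

Since $\cB(0,0)=0$, Lemma~\ref{lem:key} with $y=0$ reads
\begin{equation}\label{eq:time}
 \cB(h,0)+\int_0^h\cD(s,0)\,ds\le Ch^2 .
\end{equation}
In case (A), together with \eqref{eq:coco}, this recovers the classical bound
\begin{equation}\label{eq:thetat}
 \int_K\abs{\theta_t}^2\le C\qquad\text{for every compact }K\subset Q_T .
\end{equation}
The following splitting is the main step towards both Theorem~\ref{thm:flux} and Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:split}
Let $\psi$ be a cut-off function. There is $h_0\in(0,1)$ such that for $0<h\le h_0$ we can write $\psi\theta=g_h+b_h$ with
\[
 \norm{g_h}_\infty\le C,\qquad\norm{\Delta g_h}_\infty\le\frac Ch,\qquad\norm{\nabla b_h}_2\le C\sqrt h .
\]
\end{proposition}

\begin{proof}
Put $g_h:=\psi\theta^h$ and $b_h:=\psi(\theta-\theta^h)$. By \eqref{eq:steklov},
\[
 \Delta\theta^h=\frac{u_{h,0}-u}{h}-f^h .
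\]
So $\abs{\Delta\theta^h}\le3M/h$ and $\abs{\theta^h}\le M$ on a fixed neighbourhood of the support of $\psi$. For almost every $t$, the interior gradient estimate for the Poisson equation gives $\abs{\nabla\theta^h}\le C/h$ on the support. The two bounds for $g_h$ follow from the product rule.

By Jensen's inequality and \eqref{eq:time},
\[
 \norm{\psi\nabla(\theta-\theta^h)}_2^2\le\frac1h\int_0^h\cD(s,0)\,ds\le Ch .
\]
The remaining part of $\nabla b_h$ is $(\theta-\theta^h)\otimes\nabla\psi$. It vanishes in case (B). In case (A) its $L^2$-norm is at most $Ch$, by \eqref{eq:thetat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Choose $\psi=1$ near $K$. The interpolation inequality $\norm{\nabla g}_\infty^2\le C\norm g_\infty\norm{\Delta g}_\infty$ gives $\norm{\nabla g_h}_\infty\le C_0h^{-1/2}$. For large $\lambda$ take $h:=4C_0^2\lambda^{-2}$. Then $\abs{\nabla g_h}\le\lambda/2$, and
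\[
 \abs{\{\abs{\nabla(\psi\theta)}>\lambda\}}\le\abs{\{\abs{\nabla b_h}>\lambda/2\}}\le\frac{Ch}{\lambda^2}\le\frac C{\lambda^4}.
\]
For bounded $\lambda$ the claim follows from $\abs K<\infty$.
\end{proof}

\section{Estimates in space direction}

To use Lemma~\ref{lem:key} with $y\ne0$ we need a bound for $\cB(0,y)$. It follows from a local form of the contraction property in $H^{-1}$; compare the spatial estimates in~\cite{Ebm05}.

\begin{lemma}\label{lem:B0}
For small $y$ we have $\cB(0,y)\le C\abs y^2$.
\end{lemma}

\begin{proof}
Put $U:=\psi\,\tau_yu$ and $\Theta:=\tau_y\theta$. Convexity gives $\tau_y\Phi(u)\le\theta_{0,y}\cdot\tau_yu$, and so $\cB(0,y)\le\int\psi\,\Theta\cdot U$. The equation implies
\[
 U_t+(1-\Delta)(\psi\Theta)=F,
\]
where
\[
 F:=(\psi+\Delta\psi)\Theta-2\Div(\Theta\otimes\nabla\psi)+\psi_t\,\tau_yu+\psi\,\tau_yf .
\]
By \eqref{eq:energy}, the $L^2$-norm of $\Theta$ on the support of $\psi$ is at most $C\abs y$. If $g$ is bounded and $\phi\in\{\psi,\psi_t\}$, then
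\[
 \Big|\int\phi\,\tau_yg\cdot\zeta\Big|=\Big|\int g\cdot\tau_{-y}(\phi\zeta)\Big|\le C\abs y\norm g_{L^\infty(Q_T)}\norm\zeta_{L^2(\R;H^1(X))} .
\]
Hence $U$ and $F$ have norm at most $C\abs y$ in $L^2(\R;H^{-1}(X))$.

Equip $H^{-1}(X)$ with the scalar product $(a,b)_{-1}:=\langle a,(1-\Delta)^{-1}b\rangle$. The function $U$ belongs to $H^1(\R;H^{-1}(X))$ and has compact support in time, so $\int_\R(U_t,U)_{-1}\,dt=0$. Therefore
\[
 \int\psi\,\Theta\cdot U=\int_\R(F,U)_{-1}\,dt\le C\abs y^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:half}
For compact $K\subset Q_T$ and small $h$ and $y$,
\[
 \int_K\abs{\nabla\theta_{h,y}-\nabla\theta}^2\le C(\abs h+\abs y).
\]
\end{proposition}

\begin{proof}
After enlarging $K$ we may assume $h\ge0$. Let $\rho:=h+\abs y>0$. For $0<s<\rho$,
\[
 \nabla\theta_{h,y}-\nabla\theta=(\nabla\theta_{h+s,y}-\nabla\theta)-(\nabla\theta_{s,0}-\nabla\theta)_{h,y}.
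\]
Choose $\psi=1$ near $K$ and average over $s$. Lemma~\ref{lem:key} and Lemma~\ref{lem:B0} give
\[
 \int_K\abs{\nabla\theta_{h,y}-\nabla\theta}^2\le\frac2\rho\int_0^{2\rho}\big(\cD(s,y)+\cD(s,0)\big)\,ds\le C\rho .\qedhere
\]
\end{proof}

For $q<2$ we need the following classical property of the Stefan problem. Its proof is also in the appendix.

\begin{lemma}\label{lem:measure}
For a bounded weak solution of \eqref{eq:stefan}, the distribution $\Delta\theta$ is a Radon measure on $Q_T$, and $\abs{\Delta\theta}(K)\le C$ for compact $K\subset Q_T$.
\end{lemma}

We can now estimate a single frequency.

\begin{proposition}\label{pro:dyadic}
Let $\psi$ be a cut-off function and $v:=\psi\theta$. Let $j\ge1$ and $r:=2^{-j}$. Then
\begin{align}
 \norm{P_jv}_2^2&\le Cr^3,\label{eq:L2}\\
 \abs{\{\abs{P_jv}>\lambda\}}&\le Cr^4\lambda^{-3}\qquad\text{for all }\lambda>0.\label{eq:L3}
\end{align}
For the Stefan problem \eqref{eq:stefan} we also have $\norm{P_jv}_1\le Cr^2$.
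\end{proposition}

\begin{proof}
Proposition~\ref{pro:half} and \eqref{eq:energy} give $\norm{\tau_y\nabla v}_2\le C\abs y^{1/2}$ for small $y$. For all other $y$ this follows from \eqref{eq:energy} alone. The kernel $k$ has mean zero, so
\[
 \norm{P_j\nabla v}_2\le\int_{\R^n}\abs{k(y)}\,\norm{\tau_{-ry}\nabla v}_2\,dy\le Cr^{1/2}.
\]
With \eqref{eq:bern} this proves \eqref{eq:L2}.

By Proposition~\ref{pro:split} and \eqref{eq:bern}, for $0<h\le h_0$,
\[
 \norm{P_jg_h}_\infty\le C_1\frac{r^2}h,\qquad\norm{P_jb_h}_2^2\le Cr^2h .
\]
Given $\lambda$, put $h:=2C_1r^2/\lambda$. If $h\le h_0$, then $\abs{P_jg_h}\le\lambda/2$, and
\[
 \abs{\{\abs{P_jv}>\lambda\}}\le\abs{\{\abs{P_jb_h}>\lambda/2\}}\le C\frac{r^2h}{\lambda^2}\le C\frac{r^4}{\lambda^3}.
\]
If $h>h_0$, then $\lambda\le Cr$, and \eqref{eq:L3} follows from \eqref{eq:L2} by Chebyshev's inequality.

For the Stefan problem, $\Delta v$ is a measure of mass at most $C$, by Lemma~\ref{lem:measure} and \eqref{eq:energy}. The last claim follows from \eqref{eq:bern}.
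\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\psi=1$ near $K$, and let $v$ and $r$ be as above. We have $\norm{P_0v}_q\le C$, and $\norm{P_jv}_\infty\le C_2$ with some $C_2\ge1$.

Let $q\ge2$ and $j\ge1$. We use \eqref{eq:L2} for the levels below $r$ and \eqref{eq:L3} for those above:
\begin{align*}
 \norm{P_jv}_q^q&=q\int_0^{C_2}\lambda^{q-1}\abs{\{\abs{P_jv}>\lambda\}}\,d\lambda\\
 &\le Cr^{q-2}\norm{P_jv}_2^2+Cr^4\int_r^{C_2}\lambda^{q-4}\,d\lambda .
\end{align*}
Therefore
\begin{equation}\label{eq:Lq}
 \norm{P_jv}_q^q\le
 \begin{cases}
  Cr^{q+1}&\text{if }2\le q<3,\\
  Cj\,r^4&\text{if }q=3,\\
  Cr^4&\text{if }q>3 .
 \end{cases}
\end{equation}
For the Stefan problem and $1<q<2$, H\"older's inequality gives
\[
 \norm{P_jv}_q^q\le\norm{P_jv}_1^{2-q}\norm{P_jv}_2^{2(q-1)}\le Cr^{q+1}.
\]
In all cases $\norm{P_jv}_q\le C2^{-js(q)}$, with an additional factor $j^{1/3}$ if $q=3$. Since $0<s(q)<2$, we can sum the first bound in \eqref{eq:diff} over $j$. This proves the estimate for $\delta_yv$, which equals $\delta_y\theta$ on $K$ for small $y$. The statement on $W^{s,q}$ follows from the characterization of these spaces by second differences~\cite{Tri92}.
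\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
It suffices to consider the points of a compact set $K$. Choose $\psi=1$ near $K$, put $v:=\psi\theta$ and $W:=\nabla v$, and fix $\epsilon>0$. By \eqref{eq:Lq} and \eqref{eq:diff}, by Proposition~\ref{pro:half} and by \eqref{eq:thetat}, we have for small shifts
\begin{equation}\label{eq:three}
 \norm{\tau_yW}_3^3\le C\abs y^{1-\epsilon},\qquad\norm{W_{s,0}-W}_2^2\le C\abs s,\qquad\norm{v_t}_2\le C .
\end{equation}
Define
\[
 \omega(z,r):=\big\langle\abs{W-\mean W_{z,r}}\big\rangle_{z,r}+r\mean{\abs{v_t}}_{z,r}.
\]
Two points of $Q_r(z)$ can be joined by one step in space and one in time. Hence $\omega(z,r)$ is at most a constant times
\[
 r^{-n}\int_{\abs y<2r}\mean{\abs{\tau_yW}}_{z,r}\,dy
 +r^{-2}\int_{\abs s<2r^2}\mean{\abs{W_{s,0}-W}}_{z,r}\,ds+r\mean{\abs{v_t}}_{z,r}.
\]

For small dyadic $r$ let $E_r:=\{z\in K:\omega(z,r)>r^{\alpha-1}\}$. Take a maximal disjoint family of cylinders $Q_r(z_i)$ with $z_i\in E_r$, and let $N_r$ be their number. The cylinders $Q_{3r}(z_i)$ cover $E_r$. At each $z_i$ one of the three terms above is at least $cr^{\alpha-1}$. Jensen's inequality and \eqref{eq:three} give
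\[
 N_r\,r^{n+2}\le C\big(r^{1-\epsilon}r^{3(1-\alpha)}+r^2r^{2(1-\alpha)}+r^{2(2-\alpha)}\big).
\]
Thus $N_r\le Cr^{-(n-2+3\alpha+\epsilon)}$. The set of points that lie in infinitely many $E_r$ therefore has dimension at most $n-2+3\alpha+\epsilon$.

At every other point $z\in K$ we have $\omega(z,r)\le r^{\alpha-1}$ for all small dyadic $r$. Since $\alpha<1$, summing the differences of consecutive means gives $\mean{\abs W}_{z,r}\le C(z)r^{\alpha-1}$. By Poincar\'e's inequality,
\[
 \big\langle\abs{v-\mean v_{z,r}}\big\rangle_{z,r}\le Cr\mean{\abs W}_{z,r}+Cr^2\mean{\abs{v_t}}_{z,r}\le C(z)r^\alpha .
\]
This extends from dyadic radii to all small radii, so $z\notin\Sigma_\alpha$. As $\epsilon$ was arbitrary, the corollary follows.
\end{proof}

\section{Optimality}

Both examples have only one phase. By rescaling time and temperature we may assume $k_+=1$. The first example is the travelling front
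\begin{equation}\label{eq:front}
 u=e^{t-x_1}\chi_{\{x_1<t\}},\qquad\theta=(e^{t-x_1}-1)_+ .
\end{equation}
It solves \eqref{eq:stefan} with $f=0$, because $\partial_1\theta=-u$ and $u_t=-\partial_1u$.

The second example is a melting disc. Let $n=2$ and $f=0$. Consider the weak solution in $(0,\infty)\times B_2$ with $\theta=1$ on $\partial B_2$ and
\[
 u(0,x)=0\quad\text{for }\abs x<1,\qquad u(0,x)=1+\frac{\log\abs x}{\log2}\quad\text{for }1<\abs x<2 .
\]
We use the following classical facts on the radial one-phase problem~\cite{FK75,CF79,HV97}. We have $0\le u\le2$, and $\theta$ is continuous. There are a time $T_*<\infty$ and a positive decreasing function $R$ on $(0,T_*)$ with $R(t)\to0$ as $t\to T_*$. For $t<T_*$ we have $u=0$ where $\abs x<R(t)$. Where $\abs x>R(t)$, we have $u=1+\theta$, and $\theta$ is a positive solution of the heat equation.

Precise asymptotics near $(T_*,0)$ are studied in~\cite{HV97,HR19}. We need only the following rough statement, which we prove with a self-similar barrier of the kind used in~\cite{FRS24}.

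\begin{lemma}\label{lem:disc}
For the melting disc there are no $\alpha>0$ and $C$ such that
\begin{equation}\label{eq:decay}
 \int_{T_*-r^2}^{T_*}\int_{B_r}\theta\,dx\,dt\le Cr^{4+\alpha}\qquad\text{for all small }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:decay} holds. For small $r$ there is a time $t'\in(T_*-4r^2,T_*-r^2)$ with $\int_{B_{2r}}\theta(t')\,dx\le Cr^{2+\alpha}$. Take $\phi\in C_c^\infty(B_{2r})$ with $0\le\phi\le1$, $\phi=1$ on $B_r$ and $\abs{\Delta\phi}\le Cr^{-2}$. For $t'<t''<T_*$,
\[
 \int_{B_{2r}}\big(u(t'')-u(t')\big)\phi\,dx=\int_{t'}^{t''}\!\!\int_{B_{2r}}\theta\,\Delta\phi\,dx\,dt\le Cr^{2+\alpha}.
\]
The left hand side is at least
\[
 \pi\min\{R(t'),r\}^2-\pi R(t'')^2-\int_{B_{2r}}\theta(t')\,dx .
\]
Let $t''\to T_*$. Since $R(T_*-r^2)\le R(t')$, we obtain
\begin{equation}\label{eq:R}
 R(t)=o\big(\sqrt{T_*-t}\,\big)\qquad\text{as }t\to T_* .
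\end{equation}

For $0<\sigma<1$ let $\varphi>0$ be the first Dirichlet eigenfunction of $-\Delta+\frac12y\cdot\nabla$ on $A_\sigma:=\{\sigma<\abs y<1/\sigma\}$. Its eigenvalue is
\[
 \mu=\inf_{0\neq\zeta\in C_c^\infty(A_\sigma)}
 \frac{\int_{A_\sigma}\abs{\nabla\zeta}^2e^{-\abs y^2/4}\,dy}{\int_{A_\sigma}\zeta^2e^{-\abs y^2/4}\,dy}.
\]
Points have zero capacity in the plane, and the weight is integrable. Hence $\mu\to0$ as $\sigma\to0$. Fix $\sigma$ with $2\mu<\alpha$. The function
\[
 w(t,x):=(T_*-t)^\mu\,\varphi\big(x/\sqrt{T_*-t}\,\big)
\]
solves the heat equation for $x\in\sqrt{T_*-t}\,A_\sigma$ and vanishes on the boundary of this annulus. By \eqref{eq:R}, there is $t_0<T_*$ such that the closed annulus lies in the liquid region for $t_0\le t<T_*$. The maximum principle gives $\theta\ge cw$ there, for some $c>0$. Consequently
\[
 \int_{T_*-r^2}^{T_*}\int_{B_{r/\sigma}}\theta\,dx\,dt\ge c\,r^{4+2\mu}
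\]
for small $r$. This contradicts \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $q\le3$ take the front \eqref{eq:front} on a bounded cylinder that meets $\{x_1=t\}$. Its gradient jumps across a hyperplane, so $\theta(t)\notin W^{s,q}_\loc$ for $s>1+1/q$ on an interval of times.

For $q>3$ take the melting disc with $T>T_*$, extended to $B_2\times\R^{n-2}$ independently of $x_3,\dots,x_n$. Suppose that $\theta\in L^q_\loc(0,T;W^{s,q}_\loc)$ for some $s>4/q$. Then the same holds for the planar solution. After decreasing $s$ we may assume $s-2/q<1$. We have $\theta(t,0)=0$ for $t<T_*$. Morrey's embedding in the plane therefore gives
\[
 \sup_{B_r}\theta(t)\le Cr^{s-2/q}\norm{\theta(t)}_{W^{s,q}(B_1)}\qquad\text{for }r<1\text{ and almost all }t<T_* .
\]
H\"older's inequality in time yields \eqref{eq:decay} with $\alpha=s-4/q>0$. This contradicts Lemma~\ref{lem:disc}. The case $s=1$ shows that $\nabla\theta\notin L^q_\loc$ for $q>4$.

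Finally, let $z\in\{T_*\}\times\{0\}\times\R^{n-2}$ and suppose that $z\notin\Sigma_\alpha$ for some $\alpha>0$. Then the means $\mean\theta_{z,r}$ converge at the rate $r^\alpha$. By continuity their limit is $\theta(z)=0$. Since $\theta\ge0$, this again implies \eqref{eq:decay}. So the whole axis lies in $\bigcap_{\alpha>0}\Sigma_\alpha$. By Corollary~\ref{cor:dim}, the dimension of this intersection is exactly $n-2$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The function $G(u)$ is bounded, because $0\le G(u)\le\xi\cdot u$. By convexity and \eqref{eq:steklov}, for small $h$ of either sign,
\begin{align*}
 \int(\phi_{-h,0}-\phi)\,G(u)&=\int\phi\,\big(G(u_{h,0})-G(u)\big)\ge\int\phi\,\xi\cdot(u_{h,0}-u)\\
 &=h\int\big(\phi f^h\cdot\xi-\nabla\theta^h\cdot\nabla(\phi\xi)\big).
\end{align*}
Divide by $h$. The limits $h\downarrow0$ and $h\uparrow0$ give the two opposite inequalities.
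\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Let $H_\epsilon(a):=\min\{a_+/\epsilon,1\}$. Apply Lemma~\ref{lem:chain} with
\[
 G(u)=\int_0^uH_\epsilon\big(k_+(a-1)\big)\,da,\qquad\xi=H_\epsilon(\theta).
\]
Drop the nonnegative term $\int\phi H_\epsilon'(\theta)\abs{\nabla\theta}^2$ and let $\epsilon\to0$. Since $G(u)\to(u-1)_+=\theta_+/k_+$, we find that
\[
 \nu:=\Delta\theta_+-k_+^{-1}\partial_t\theta_++M
\]
is a nonnegative distribution, and hence a measure. Testing $\nu$ with a cut-off function and using $\abs\theta\le M$ gives $\nu(K)\le C$. Together with \eqref{eq:thetat} this yields $\abs{\Delta\theta_+}(K)\le C$. The same argument with $G(u)=\int_0^{-u}H_\epsilon(k_-a)\,da$ and $\xi=-H_\epsilon(-\theta)$ applies to $\theta_-$.
\end{proof}

\end{document}
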